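\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\numero}[1]{\refstepcounter{section}
\begin{center}{\bf \thesection .\ #1}\end{center}\nopagebreak}
\newcommand{\subnumero}[1]{\begin{center}{\em #1}\end{center}\nopagebreak}
\newcommand{\eop}{\hfill $\Box$\vspace{.1in}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Af}{\mathbf{A}}
\newcommand{\Vs}{\mathbf{V}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{A short proof of Simpson's theorem on presentable group sheaves}

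Let $k$ be a field of characteristic zero, $S$ a $k$-scheme of finite type, and
$\Xx /S$ its big \'etale site. In \cite{S} Simpson singled out a class of sheaves
of groups on $\Xx /S$, the {\em presentable} ones (\S 2), and proved for
$k=\mathbf{C}$ that it has the eight properties below. The purpose of this paper is
to give a much shorter proof, for the same class and for any such $k$.
\newline
1.\, Group schemes of finite type over $S$ are presentable (Corollary \ref{closure}).
\newline
2.\, Kernels, quotients by presentable normal subgroups, and extensions of
presentable group sheaves are presentable (Corollary \ref{closure}).
\newline
3.\, Presentability is preserved by pullback along any morphism $S'\to S$
(Proposition \ref{functorial}).
\newline
4.\, It is preserved by direct image along a finite morphism (Proposition
\ref{functorial}).
\newline
5.\, Over $\Spec k$, a group sheaf is presentable exactly when it is a group scheme
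of finite type (Theorem \ref{field}). So the fibers of any presentable group sheaf
are algebraic groups.
\newline
6.\, Connectedness of algebraic groups extends to a notion for presentable group
sheaves which is preserved by quotients, extensions, pullbacks and finite direct
images. Every presentable $G$ has a largest connected presentable subgroup $G^0$
(Theorem \ref{component}, Corollary \ref{connected}).
\newline
7.\, The tangent sheaf $\Lie (G)$ of a presentable $G$ at the identity is a vector
sheaf, and it carries a Lie bracket extending the classical one (Theorem \ref{lie}).
\newline
8.\, For $G$ presentable and connected, with center $Z(G)$, the Lie algebra $\Lie (G)$
determines $G/Z(G)$ up to isomorphism (Theorem \ref{determination}).

\bigskip

Simpson needed these groups as the homotopy sheaves of a class of $n$-stacks stable
under fiber products and truncation. We deduce that application in \S 7. The later
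accounts \cite[\S 4]{S2} and \cite[\S 6]{S3} take the theory from \cite{S}, and I know of
no other proof.

Three points account for most of the saving. The first concerns the connected
component. Near the identity, a chart of $G$ is \'etale-locally a vector scheme
(Theorem \ref{linear}). The lines through the origin lift to curves joining points
of the chart to the identity, and these curves remain constant over any artinian
base because they are \'etale over $\Af ^1$. This replaces the Grassmannians,
constructibility argument and analytic tubular neighborhoods of \cite[\S 7]{S}.

The second concerns Property 5. The same local statement shows that, over a field,
all schemes in a presentation are smooth. Then $G$ is obtained by dividing twice by a
smooth equivalence relation. We need neither the integration of vector fields nor
the complex foliation of \cite[\S 6]{S}.

The third concerns the Lie algebra. Vanishing of an endomorphism of $\Lie (G)$
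amounts to solvability of one finite linear system (Lemma \ref{vanishing}). With
this, Property 8 follows from the graph argument of classical Lie theory. We do not use
the abelian category of vector sheaves, its duality and internal $\Hom$, the
presentability of automorphism groups, or the auxiliary notion of $T$-verticality
\cite[\S\S 4, 5]{S}.

Several ideas are kept from \cite{S}: the successive correction of a lift in Lemma
\ref{vertical}; lifting the multiplication to a chart and linearizing by the
squaring map; testing on artinian schemes; obtaining $G^0$ as the image of a product
$U\times U$; presenting the tangent sheaf by tangent schemes; and comparing adjoint
images. The factor $n!$ in Theorem \ref{linear} comes from the classical proofs of
the theorems of Hopf, Leray and Cartier on Hopf algebras in characteristic zero, cf.\
\cite{MM}. Lemma \ref{criterion} is modelled on the usual treatment of quasi-compact and
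quasi-separated objects. Vector sheaves are due to Hirschowitz \cite{H}, and formula
(\ref{sections}) reflects the viewpoint of coherent functors \cite{Au}, \cite{J}. No
result of \cite{S} is assumed. Its results outside the above list, such as those of
its \S 8 or those on very presentable stacks, are not our subject.

\subnumero{Notations}

As in \cite{S}, $\Xx$ is the site of noetherian $k$-schemes with the \'etale
topology. Sheaves, products and schemes of finite type are over $S$ unless
otherwise stated. ``Locally'' and ``surjective'' refer to the \'etale topology. In
\S\S 1--2 the base $S$ may be any object of $\Xx$.

For a coherent $\Oo _S$-module $M$ put $\Vs (M):=\Spec \Sym M$; this is a {\em vector
scheme}. An abelian sheaf which is locally the cokernel of a linear map of vector
schemes is a {\em vector sheaf}. Write $Y[\epsilon ]$ for $Y\times _k\Spec
k[\epsilon ]/(\epsilon ^2)$. The tangent sheaf of a sheaf $F$ along a section $e$ is
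$$
T_eF(Y):=\{ v\in F(Y[\epsilon ]):\ v|_Y=e\} .
$$
For a scheme $X$ of finite type, $T_eX=\Vs (e^{\ast}\Omega _{X/S})$.

Besides basic facts on the \'etale topology and on algebraic groups over a field, we
quote the following general results.

\noindent
{\bf A1} \cite[Theorem 6.1]{A1}.\, Let $Z\to T$ be a morphism of affine schemes of
finite type over an algebraically closed field, and $t\in T$ a closed point. If
every infinitesimal neighborhood of $t$ lifts to $Z$, then some \'etale neighborhood
does. (The reference treats $T=\Af ^N$. If $T\subset \Af ^N$ has equations $g_j$,
replace each equation $f_i=0$ of $Z$ by $f_i=\sum z_{ij}g_j$ with new unknowns $z_{ij}$.)

\noindent
{\bf A2} \cite[Corollary 2.6]{A1}.\, Let $S$ be of finite type over a field. Two
pointed $S$-schemes of finite type whose complete local rings are
$\Oo _S$-isomorphic have a common \'etale neighborhood over $S$.

\noindent
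{\bf C} \cite[15.6.5]{EGA}.\, For a smooth morphism of noetherian schemes with a
section, the connected components of the fibers which meet the section form an open set.

\noindent
{\bf Q1} \cite[Tag 04S6]{St}.\, The quotient of an algebraic space by a smooth
equivalence relation is an algebraic space, and the quotient map is smooth. (Hence it
is also the quotient in the \'etale topology.)

\noindent
{\bf Q2} \cite[Lemma 4.2]{A2}.\, A quasi-separated group algebraic space of finite
type over a field is a scheme.

\numero{Vertical morphisms}

A {\em test system} is an object $Y$ of $\Xx /S$ with closed subschemes $Y_1,\ldots
,Y_n$, $n\geq 1$, and $S$-retractions $r_i:Y\to Y_i$ which commute as endomorphisms
of $Y$. Then $r_i$ carries $Y_j$ into $Y_i\cap Y_j$, and $r_ir_j$ retracts $Y$ onto
$Y_i\cap Y_j$. Following \cite[\S 2]{S}, a morphism of sheaves $a:F\to F'$ is {\em
vertical} if the following holds for every test system. Given $\mu \in F'(Y)$ and lifts
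$\lambda _i\in F(Y_i)$ of $\mu |_{Y_i}$ agreeing on the $Y_i\cap Y_j$, each point of
$\bigcup Y_i$ has an \'etale neighborhood in $Y$ on which $\mu$ has a lift
extending all the $\lambda _i$. We call a vertical surjection a {\em cover}.

It is convenient to say this with germs. Fix a geometric point $P$ of $\bigcup Y_i$
and forget the $Y_i$ which miss it. The remaining $r_i$ fix $P$, so they induce
commuting idempotents $\rho _i$ on the \'etale stalk $F_P$. Germs on $Y_i$ correspond
to germs fixed by $\rho _i$. Verticality is equivalent to the following condition,
for all test systems and all $P$.

\noindent
{\bf V.}\, {\em If $\mu \in F'_P$ and $\lambda _i\in F_P$ satisfy $\rho _i\lambda
_i=\lambda _i$, $a\lambda _i=\rho _i\mu$ and $\rho _j\lambda _i=\rho _i\lambda _j$,
there is $\lambda \in F_P$ with $a\lambda =\mu$ and $\rho _i\lambda =\lambda _i$ for all $i$.}

Clearly V implies verticality. For the converse we must spread germs out over a test
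system. Let $Y'$ be an affine \'etale neighborhood of $P$, and put $r_I:=\prod _{i\in I}r_i$ for
$I\subset \{ 1,\ldots ,n\}$. The tuples $(y,(y'_I)_I)$, with $y'_I\in Y'$ lying over
$r_I(y)$, form an \'etale neighborhood $Y''$ of $P$ refining $Y'$. The maps
$(y,(y'_I))\mapsto (r_iy,(y'_{I\cup \{ i\} }))$ are commuting idempotents, and
their fixed loci are open and closed in the $Y''\times _YY_i$. So $Y''$ is a test system
with the same germ as $Y$.

\begin{lemma}
\label{vertical}
1.\, Vertical morphisms are stable under composition and base change, hence under products.
\newline
2.\, \'Etale morphisms of schemes are vertical.
\newline
3.\, If a group sheaf $N$ acts freely on $F$, then $F\to F/N$ is a cover. In particular,
for any group sheaf $G$, the projection $G\to S$ and the multiplication $G\times G\to G$ are covers.
\newline
4.\, Pullback along any $S'\to S$, and direct image along a finite $\pi :S'\to S$,
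preserve vertical morphisms and covers.
\newline
5.\, If $S'\to S$ is \'etale, a morphism which is vertical over $S'$ is vertical over $S$.
\end{lemma}
{\em Proof:}
Part 1 is immediate from V. In part 2, a lift of a germ exists and is unique once its
value at $P$ is chosen; choose the common value of the $\lambda _i$.

For part 3, start with any lift $\lambda$ of $\mu$ and correct it for $i=1,\ldots ,n$
in turn. There is a unique $h\in N_P$ with $\lambda _i=h\cdot \rho _i\lambda$. By
uniqueness $\rho _ih=h$, so $\rho _i(h\lambda )=\lambda _i$. If we already had $\rho
_j\lambda =\lambda _j$, then
$\rho _j\lambda _i=\rho _jh\cdot \rho _i\lambda _j=\rho _jh\cdot \rho _j\lambda _i$,
so $\rho _jh=1$. Thus replacing $\lambda$ by $h\lambda$ keeps the earlier conditions.

For part 4, a test system over $S'$ is also one over $S$, which treats pullback. For
finite $\pi$ we have $(\pi _{\ast}F)_P=\prod F_Q$, where $Q$ runs over the lifts of
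$P$ to the test system $Y\times _SS'$. Each $Q$ is fixed by the retractions. So both
V and surjectivity can be checked factor by factor.

In part 5, $\mu$ determines a lift of $P$ to $Y\times _SS'$. At that point this test
system over $S'$ has the same germ as $Y$.
\eop

\numero{Presentability conditions}

A {\em chart} of a sheaf $F$ is a cover $X\to F$ by a scheme of finite type, and $F$
is {\em charted} if it has one. Products of charted sheaves are charted, and a sheaf
covered by a charted sheaf is charted. A chart may be refined by any \'etale covering.
So we may take it affine, and may assume that a given map from it lifts through a
given surjection.

In the terminology of \cite{S}, $F$ is $P4$ if it has a chart $X$ such that $X\times
_FX$ has a chart $R$. A group sheaf $G$ is {\em presentable} if it is $P4$. (Simpson also asks
that $G\to S$ be vertical, which holds by Lemma \ref{vertical}. He takes $X$ and $R$
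affine, which makes no difference by the next lemma.)

\begin{lemma}
\label{criterion}
A sheaf $F$ is $P4$ if and only if it is charted and satisfies the following condition.
\newline
{\bf E.}\, For any charted $T$ and any $a,b:T\to F$, the equalizer $\{ a=b\} \subset T$ is charted.
\end{lemma}
{\em Proof:}
The conditions suffice because $X\times _FX$ is an equalizer in $X\times X$.
Conversely, in checking E we may always replace $T$ by a chart, since the new
equalizer covers the old one. So suppose $T$ is a scheme of finite type and $a,b$ lift to $X$. Then
the scheme $T\times _{X\times X}R$ covers $T\times _{X\times X}(X\times _FX)=\{ a=b\}$.
\eop

\begin{corollary}
\label{limits}
1.\, Schemes of finite type, charted subsheaves of $P4$ sheaves, and finite limits of
$P4$ sheaves are $P4$.
\newline
2.\, If there are covers $X\to F$ and $R\to X\times _FX$ by $P4$ sheaves, then $F$ is $P4$.
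\newline
3.\, Being charted and being $P4$ are local conditions on $S$.
\end{corollary}
{\em Proof:}
A scheme of finite type is its own chart. Condition E passes to subsheaves, and it passes to
products by equalizing one coordinate after the other. Equalizers are charted by E.
This proves 1. For 2, repeat the proof of the lemma, noting that $T\times _{X\times X}R$ is
now charted by 1. For 3, if $S'\to S$ is an \'etale covering then a chart of $F|_{S'}$ is a chart
of $F$ by Lemma \ref{vertical}. The same applies to the equalizers in E.
\eop

\begin{theorem}
\label{torsor}
Let a presentable group sheaf $N$ act freely on a sheaf $F$. Then $F$ is $P4$ if and
only if $F':=F/N$ is.
\end{theorem}
{\em Proof:}
Suppose $F$ is $P4$. It covers $F'$, so $F'$ is charted. In checking E we may assume that
$a,b:T\to F'$ lift to $\tilde a,\tilde b:T\to F$. Then $\{ a=b\}$ is isomorphic to
$\{ (h,t)\in N\times T:\ h\tilde a(t)=\tilde b(t)\}$, which is charted by E for $F$.

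Suppose $F'$ is $P4$, and choose a chart $X\to F'$ which lifts to $F$. Then $N\times
X\cong F\times _{F'}X$ covers $F$, so $F$ is charted. Given $a,b:T\to F$ with $T$ charted, the equalizer
$T'$ of their images in $F'$ is charted. On it $b=ha$ for a unique $h:T'\to N$, and
$\{ a=b\} =\{ h=1\}$ is charted by E for $N$.
\eop

\begin{corollary}
\label{closure}
Properties 1 and 2 hold. In particular, the cokernel of a morphism of abelian
presentable group sheaves is presentable, and so is any vector sheaf.
\end{corollary}
{\em Proof:}
Corollary \ref{limits} treats schemes and kernels, and the theorem treats quotients
and extensions. A cokernel is the quotient by the image, which is itself the quotient by the kernel.
\eop

\subnumero{Functoriality}

\begin{proposition}
\label{functorial}
Pullback along any $\pi :S'\to S$ preserves $P4$. If $\pi$ is finite, so does $\pi _{\ast}$.
\end{proposition}
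{\em Proof:}
Both functors preserve covers and finite limits. This settles pullback. For $\pi
_{\ast}$, Corollary \ref{limits} reduces us to showing that $\pi _{\ast}X$ is $P4$ when
$S=\Spec \Lambda$, $S'=\Spec \Lambda '$, and $X$ is affine of finite type over $S'$. Such an $X$
is the equalizer of two maps between affine spaces, so we may take $X=\Af ^1$. A
presentation $\Lambda ^a\to \Lambda ^b\to \Lambda '\to 0$ exhibits $\pi _{\ast}\Af ^1$ as the
cokernel of $\mathbf{G}_a^a\to \mathbf{G}_a^b$, and Corollary \ref{closure} applies.
\eop

\numero{Local structure of a chart}

From now until \S 7, $S$ is of finite type over $k$.

\begin{lemma}
\label{mult}
Let $f:X\to G$ be a vertical morphism from a scheme of finite type to a group sheaf.
Let $e$ be a section of $X$ with $f(e)=1$, and $\widehat X$ the completion along $e$.
Locally on $S$ there is $m:\widehat X\times \widehat X\to \widehat X$ with
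$$
m(x,e)=m(e,x)=x,\qquad f(m(x,y))=f(x)f(y).
$$
The differential of $m$ at $(e,e)$ is the addition of $T_eX$.
\end{lemma}
{\em Proof:}
We may assume $S$ and $X$ affine. Apply verticality to the test system $X\times X$ with
subschemes $X\times e$ and $e\times X$, taking $\mu (x,y)=f(x)f(y)$ and the identity
maps as $\lambda _i$. For $s\in S$ this gives $m$ on an \'etale neighborhood of
$(e(s),e(s))$. The section $(e,e)$ lifts to this neighborhood over an \'etale
neighborhood of $s$, and we complete along the lift. The differential is linear and is the
identity on each factor.
\eop

\begin{theorem}
\label{linear}
Let $X\to S$ be vertical and of finite type, with a section $e$, and put $V:=T_eX$.
Locally on $S$ there is a scheme $W$ of finite type with a section $w_0$, and \'etale morphisms
$W\to X$ and $q:W\to V$ sending $w_0$ to $e$ and to $0$.
\end{theorem}
{\em Proof:}
Take $S=\Spec \Lambda$, and take $m$ as in the lemma for the trivial group. Let $B$ be the ring of
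$\widehat X$, let $I$ be the ideal of $e$, and put $M:=I/I^2$, so that $V=\Vs (M)$.

Pullback by $x\mapsto m(x,x)$ is an endomorphism $\psi$ of the $\Lambda$-algebra $B$. It acts on $M$ by $2$,
hence on $I^n/I^{n+1}$ by $2^n$. So $\psi -2$ maps $I$ into $I^2$, and by completeness it is
bijective on $I^2$. Therefore $I=\ker (\psi -2)\oplus I^2$. The resulting
linear section $M\to I$ extends to a homomorphism $\widehat{\Sym}\, M\to B$, whose graded
pieces are the natural surjections
$$
\sigma _n:\Sym ^nM\to I^n/I^{n+1}.
$$

These are injective. Indeed, restrict an $n$-fold iterated product $\widehat X^n\to \widehat X$ to the product
of the first infinitesimal neighborhoods of $e$. We get a homomorphism $B\to (\Lambda \oplus
M)^{\otimes n}$, whose target is graded with top piece $M^{\otimes n}$. It sends $b\in I$ to
$$
\sum _{j=1}^n 1\otimes \cdots \otimes \bar b\otimes \cdots \otimes 1\ +\ (\mbox{terms of degree}\geq 2),
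$$
with $\bar b\in M$ in the $j$th place. So it kills $I^{n+1}$, and sends a product
$b_1\cdots b_n$ of elements of $I$ to the sum of $\bar b_{\tau (1)}\otimes \cdots \otimes \bar b_{\tau (n)}$ over all
permutations $\tau$. Projecting to $\Sym ^nM$ and dividing by $n!$ gives a left inverse of $\sigma _n$.

Thus $B\cong \widehat{\Sym}\, M$. By A2, for each closed point $s\in S$ the pointed schemes $(X,e(s))$ and
$(V,0(s))$ have a common \'etale neighborhood $W$. Over an \'etale neighborhood of $s$
the section $e$ lifts to a section $w_0$ of $W$. Compose $W\to V$ with a translation to get $q(w_0)=0$.
\eop

\numero{The case of a field}

\begin{lemma}
\label{smooth}
Let $S=\Spec k$, and let $X'\to X\to S$ be vertical morphisms of schemes of finite type.
Then both are smooth.
\end{lemma}
{\em Proof:}
We may assume $k$ algebraically closed. Every closed point is then a section, so $X$
and $X'$ are smooth by Theorem \ref{linear}. The test system $\Spec k\subset \Spec
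k[\epsilon ]/(\epsilon ^2)$ shows that $X'\to X$ is surjective on tangent spaces.
\eop

\begin{theorem}
\label{field}
A presentable group sheaf $G$ over $\Spec k$ is a smooth group scheme of finite type.
\end{theorem}
{\em Proof:}
Choose affine charts $X\to G$ and $R\to E:=X\times _GX$. Since $E\subset X\times X$,
the sheaf $R':=R\times _ER=R\times _{X\times X}R$ is a scheme of finite type. By Lemma \ref{vertical} all arrows in
$$
R'\rightrightarrows R\to E\rightrightarrows X\to G\to \Spec k
$$
are vertical. Hence $X$ is smooth, and so are the maps $R'\rightrightarrows R$ and
$R\rightrightarrows X$. By Q1, $E=R/R'$ is an algebraic space and $R\to E$ is a smooth
surjection. So the maps $E\rightrightarrows X$ are smooth. By Q1 again, $G=X/E$ is a smooth
algebraic space of finite type. It is quasi-separated because $E$ is quasi-compact,
and it is a scheme by Q2.
\eop

\subnumero{Artinian points}

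We return to a general $S$. An {\em artinian point} is a $k$-morphism $\Spec A\to S$,
where $A$ is a finite local algebra over an algebraically closed field $K\supset k$.
A surjection of sheaves is surjective on $A$-valued points. For a sheaf $F$, let $F_A$ be the
direct image on $\Spec K$ of $F|_{\Spec A}$:
$$
F_A(Y)=F(Y\times _K\Spec A).
$$
If $G$ is presentable, then $G_A$ is a smooth algebraic group over $K$ with $G_A(K)=G(A)$.
This follows from Proposition \ref{functorial} and from Theorem \ref{field} over $K$.

\begin{lemma}
\label{test}
Let $F$ be $P4$, and let $F_1,F_2\subset F$ be images of schemes of finite type. If
$F_1(A)\subset F_2(A)$ for all artinian points, then $F_1\subset F_2$.

In particular, surjectivity of a morphism of $P4$ sheaves, and equality of two such
morphisms, can be tested on artinian points.
\end{lemma}
{\em Proof:}
Choose surjections $X_i\to F_i$ from affine schemes of finite type, and an affine
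chart $Z$ of $X_1\times _FX_2$. Every artinian point of $X_1$ lifts to $Z$. By A1 over
$\bar k$, the map $Z\to X_1$ has sections \'etale-locally over $\bar k$, hence over a finite
extension of $k$. So it is a surjection of sheaves, and $F_1\subset F_2$. For the last
assertion apply this to the image or to the equalizer.
\eop

\numero{The connected component}

A presentable group sheaf $G$ is {\em connected} if all the algebraic groups $G_A$ are
connected. We write $(G_A)^0$ for the identity component of $G_A$.

\begin{theorem}
\label{component}
A presentable group sheaf $G$ has a unique presentable subgroup $G^0$ such that
$G^0(A)=(G_A)^0(K)$ for all artinian points. It is normal.
\end{theorem}
{\em Proof:}
Uniqueness follows from Lemma \ref{test}, so we may work locally on $S$. Choose a chart
$X\to G$ and a section $e$ over $1$. Then $X\to S$ is vertical. Theorem \ref{linear} gives a
vertical morphism $f:W\to G$ and an \'etale morphism $q:W\to V$ to a vector scheme, with
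$f(w_0)=1$ and $q(w_0)=0$. Put
$$
C:=\{ (w,t,w')\in W\times \Af ^1\times W:\ q(w')=t\, q(w)\} .
$$
This is \'etale over $W\times \Af ^1$ by $(w,t)$, hence smooth over $W$ by $w$. It has the sections
$$
c_0(w)=(w,0,w_0),\qquad c_1(w)=(w,1,w).
$$
By the quoted result C, the components of the fibers meeting $c_0$ form an open subset $C^0$. Put
$U:=c_1^{-1}(C^0)$. This open subset of $W$ contains $w_0$, because the line
$t\mapsto (w_0,t,w_0)$ joins $c_0(w_0)$ to $c_1(w_0)$. Fix an artinian point.

{\em The set $f(U(A))$ lies in $(G_A)^0$.} Let $u\in U(A)$. The pullback of $C^0$ by $u$ is
\'etale over $\Af ^1_A$, and its closed fiber is a connected $K$-curve $\Gamma$. \'Etale
schemes extend uniquely over nilpotent thickenings, so this pullback is $\Gamma \times
_K\Spec A$. The sections $c_0(u)$ and $c_1(u)$ lie over the constants $t=0$ and $t=1$, so
they come from $K$-points of $\Gamma$. Now $f(w')$ is an element of $G(\Gamma \times
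_K\Spec A)$, that is, a morphism $\Gamma \to G_A$. Its values at these two points are $1$ and $f(u)$.

{\em The set $f(U(A))$ contains the $K$-points of an open neighborhood of $1$ in $G_A$.} Indeed $U_A\to G_A$ is
vertical by Lemma \ref{vertical}. Using the test system $\{ 1\} \subset G_A$ and the lift
$w_0$, we obtain a section of it over an \'etale neighborhood of $1$.

Define $G^0$ as the image of
$$
U\times U\to G,\qquad (u,u')\mapsto f(u)f(u').
$$
This morphism is vertical by Lemma \ref{vertical}, so it is a chart of $G^0$. Thus $G^0$ is
$P4$ by Corollary \ref{limits}. A connected algebraic group is the product of any two
nonempty open subsets, so $G^0(A)=(G_A)^0(K)$. Finally, products, inverses and
conjugates of sections of $G^0$ form the images of $U^4$, $U^2$ and $X\times U^2$. They lie in
$G^0$ by Lemma \ref{test}, so $G^0$ is a normal subgroup.
\eop

\begin{corollary}
\label{connected}
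The group $G^0$ is the largest connected presentable subgroup of $G$. Connectedness has its usual
meaning over $\Spec k$, and it is preserved by presentable quotients, extensions, pullbacks and
finite direct images.
\end{corollary}
{\em Proof:}
The subgroups $(G^0)_A$ and $(G_A)^0$ of $G_A$ are smooth with the same $K$-points. So they are equal and $G^0$ is
connected. If $H\subset G$ is connected then $H(A)\subset G^0(A)$ for all $A$, and
$H\subset G^0$ by Lemma \ref{test}. Over $\Spec k$, taking $A=\bar k$ shows that the algebraic subgroup $G^0$ is the usual
identity component.

A short exact sequence of group sheaves is exact on $A$-valued points, so the statements on quotients
and extensions reduce to those for algebraic groups. An artinian point of $S'$ is one
of $S$, which treats pullback. If $\pi :S'\to S$ is finite, then $\Spec A\times _SS'$ is a
finite disjoint union of artinian points $\Spec A_j$, and $(\pi _{\ast}G)_A=\prod G_{A_j}$.
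\eop

\numero{The Lie algebra}

Let $G$ be presentable and put $L=\Lie (G):=T_1G$. It has a group law induced by that
of $G$, an action of $\Oo$ by rescaling $\epsilon$, and an action $\Ad$ of $G$ by
conjugation which respects both. For an artinian point, $L(A)$ is the tangent space of $G_A$ at $1$.

\begin{theorem}
\label{lie}
The sheaf $L$ is a vector sheaf. It has a unique $\Oo$-bilinear Lie bracket which
induces the usual bracket on every $L(A)=\Lie (G_A)$.
\end{theorem}
{\em Proof:}
A vertical morphism of pointed sheaves is surjective on tangent sheaves, as one sees from the test
systems $Y\subset Y[\epsilon ]$. Locally on $S$, choose a chart $f:X\to G$ with a section $e$
over $1$, and a chart $Z\to f^{-1}(1)$ with a section $z$ over $e$. The surjection $T_eX\to L$
commutes with rescaling, and it is a homomorphism by Lemma \ref{mult}. Its kernel is
$T_e(f^{-1}(1))$, the image of $T_zZ$. So
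$$
T_zZ\to T_eX\to L\to 0
$$
is an exact sequence of $\Oo$-modules. Hence $L$ is a vector sheaf, and in particular it is $P4$.

Over $S=\Spec \Lambda$, write the first arrow as the map $\Vs (N)\to \Vs (M)$ induced by a map $d:M\to N$
of finite $\Lambda$-modules. On the small \'etale site of a noetherian $\Lambda$-algebra $B$
both terms are quasi-coherent. Therefore
\begin{equation}
\label{sections}
L(B)=\coker \big( \Hom _{\Lambda}(N,B)\to \Hom _{\Lambda}(M,B)\big) .
\end{equation}
It follows that $L(Y[\epsilon ])=L(Y)\oplus \epsilon L(Y)$. A section $u\in L(Y)$ is an
element of $G(Y[\epsilon ])$ which is trivial on $Y$. So we may define $[u,v]$, for $v\in L(Y)$, by
\begin{equation}
\label{bracket}
\Ad (u)v=v+\epsilon [u,v].
\end{equation}
This is $\Oo$-linear in $v$, and on $L(A)$ it is the usual definition of the bracket of
$G_A$. Antisymmetry, the Jacobi identity and uniqueness now follow from Lemma \ref{test}.
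\eop

{\em Remark:} As observed in \cite[\S 4]{S}, an additive morphism $\alpha :L\to L'$ of such sheaves
is automatically $\Oo$-linear. Indeed $L'(B[t])=L'(B)[t]$ by (\ref{sections}), and for $v\in L(B)$ the polynomial
$\alpha (tv)-t\alpha (v)$ vanishes at every integer.

\subnumero{The adjoint action}

\begin{lemma}
\label{vanishing}
Let $T$ be charted and let $\phi :T\times L\to L$ be a morphism. The sections $t\in T(Y)$ such that
$\phi (t,\cdot )$ vanishes on $L|_{\Xx /Y}$ form a charted subsheaf $T_0\subset T$.
\end{lemma}
{\em Proof:}
We may localize on $S$ so that (\ref{sections}) holds, and replace $T$ by a chart $\Spec D$.
Composing $\phi$ with the surjection $\Vs (M)\to L$ gives an element of $L(D\otimes \Sym
M)$. It is represented by a linear map $h:M\to D\otimes J$, where $J:=\bigoplus _{j\leq
n}\Sym ^jM$ for some $n$. By (\ref{sections}), a point $t:D\to B$ is in $T_0$ if and only
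if $h_t=l\circ d$ for some linear $l:N\to B\otimes \Sym M$. Since $J$ is a direct summand,
we may require $l$ to take values in $B\otimes J$.

Choose generators $m_i$ of $M$ and generators $n_j$ of $N$, with defining relations $\sum _ja_{rj}n_j=0$.
Write $d(m_i)=\sum _jd_{ij}n_j$ and $J=\coker (\Psi :\Lambda ^a\to \Lambda ^b)$, and lift
$h(m_i)$ to $c_i\in D^b$. Then $l$ exists if and only if the system
$$
\sum _ja_{rj}z_j+\Psi x_r=0,\qquad \sum _jd_{ij}z_j+\Psi y_i=c_i(t)
$$
has a solution $z_j\in B^b$, $x_r,y_i\in B^a$. This is a finite linear system $\Phi \xi =c(t)$
whose matrix $\Phi$ has entries in $\Lambda$. Hence $T_0$ is the inverse image of $0$ under
$c:T\to \coker \Phi$. The target is $P4$ by Corollary \ref{closure}, so condition E applies.
\eop

The center $Z(G)$ consists of the sections which commute with all sections after any base change.

\begin{proposition}
\label{center}
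If $G$ is connected, then $Z(G)=\ker \Ad$, and this group is presentable.
\end{proposition}
{\em Proof:}
Take $\phi (g,v)=\Ad (g)v-v$ in the lemma. It shows that $\ker \Ad$ is a charted
subsheaf of $G$, hence presentable. Clearly it contains $Z(G)$. In characteristic zero, an element of a connected
algebraic group which acts trivially on the Lie algebra is central.
So the commutator map $\ker \Ad \times G\to G$ is trivial on artinian points, and it is trivial by Lemma \ref{test}.
\eop

\begin{theorem}
\label{determination}
Let $F$ and $G$ be connected presentable group sheaves. For every isomorphism of Lie
algebras $\Lie (F)\cong \Lie (G)$ there is a unique isomorphism $F/Z(F)\cong G/Z(G)$ whose
differential is compatible with it.
\end{theorem}
{\em Proof:}
Identify both Lie algebras with $L$. By Lemma \ref{vanishing} the subgroup
$$
H:=\{ (x,y)\in F\times G:\ \Ad (x)=\Ad (y)\}
$$
is charted, hence presentable. Let $u\in L(Y)$. Formula (\ref{bracket}) holds for all $v\in L(Y')$ and
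all $Y'\to Y[\epsilon ]$, as we see by pulling it back along the induced section $Y'\to Y'[\epsilon ]$.
So $\Ad (u)$ is the same whether computed in $F$ or in $G$, and $(u,u)\in \Lie (H)(Y)$.

Thus $H_A\to F_A$ and $H_A\to G_A$ are surjective on Lie algebras. They are surjective because
their targets are connected. By Lemma \ref{test}, $H$ surjects onto $F$ and onto $G$. Hence
$F$ and $G$ have the same image in the sheaf of automorphisms of $L$, and Proposition \ref{center} gives
$$
F/Z(F)\cong \Ad (F)=\Ad (G)\cong G/Z(G).
$$
The differential is compatible with the identity of $L$ because $(u,u)\in \Lie (H)$.

Since $F\to F/Z(F)$ is vertical, $L\to \Lie (F/Z(F))$ is surjective, so any two compatible isomorphisms
have the same differential. They then agree on the connected algebraic groups $(F/Z(F))_A$,
and they are equal by Lemma \ref{test}.
\eop

This completes the proof of Properties 1--8.

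\numero{Application to $n$-stacks}

Let $T$ be an $n$-stack of groupoids on $\Xx$. Write $\varpi _1(T,\eta ,\eta ')$ for the sheaf of
homotopy classes of paths from $\eta$ to $\eta '$. According to \cite[\S 10]{S}, $T$ is {\em presentable} if:
\newline
(a)\, some scheme of finite type over $k$ surjects onto $\pi _0(T)$;
\newline
(b)\, for $Z\to Y$ of finite type in $\Xx$, $\eta \in T(Y)$ and $\eta '\in T(Z)$, the sheaf $\varpi
_1(T,\eta |_Z,\eta ')$ is $P4$ when regarded over $Y$;
\newline
(c)\, for $\eta \in T(Y)$ and $i\geq 1$, the group sheaf $\pi _i(T,\eta )$ is presentable over $Y$.

\begin{theorem}
Presentable $n$-stacks are stable under truncation and homotopy fiber products.
\end{theorem}
{\em Proof:}
For $\tau _{\leq m}$ with $m\geq 1$ there is nothing to prove. The truncation $\tau _{\leq 0}$ replaces $\varpi _1$
by its quotient by the free action of $\pi _1(T,\eta )$, and Theorem \ref{torsor} applies.

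Let $F=T_1\times _TT_2$ with $T_1$, $T_2$ and $T$ presentable. We omit the base points. Condition (c) for $i\geq 2$ follows from the long
exact homotopy sequence and Corollary \ref{closure}. The map
$$
\varpi _1(F)\to \varpi _1(T_1)\times _{\varpi _1(T)}\varpi _1(T_2)
$$
is the quotient by a free action of the cokernel of $\pi _2(T_1)\times \pi _2(T_2)\to \pi
_2(T)$, formed at $\eta$. This group is presentable over $Y$. So (b) follows from Corollary
\ref{limits} and Theorem \ref{torsor}. It includes (c) for $i=1$.

For (a), choose $X_j\to T_j$ surjective on $\pi _0$, with $X_j$ of finite type over $k$. They
define two points of $T$ over $X_1\times _kX_2$. By (b) the sheaf $\varpi _1(T)$ between these
points has a chart $W$. After refining $W$, the tautological class on it is represented by a
path. This gives a morphism $W\to F$ which is surjective on $\pi _0$.
\eop

\end{document}
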